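\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corE}{Corollary E}
\newtheorem*{corF}{Corollary F}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defis}[thm]{Definitions}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\B}{\mathcal B}
\newcommand{\Hs}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\vi}{\varnothing}
\newcommand{\subs}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ad}{\overline}
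\newcommand{\gr}[1]{\textbf{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Convergence actions and Specker compactifications\\ without compact generation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}

C.~Toromanoff proved that a compactly generated locally compact group acts as a convergence group on each of its Specker compactifications. We determine all the locally compact groups with this property: they are those for which every action on a tree with compact open edge stabilizers has an invariant subtree with finite quotient. For $\sigma$-compact groups an equivalent condition is that the space of ends be metrizable. For an arbitrary group we also determine which Specker compactifications are convergence. The main tool is a locally compact version of the almost stability theorem of Dicks and Dunwoody. It yields Stallings' splitting theorem for all locally compact groups, and it shows that a totally disconnected locally compact group of rational discrete cohomological dimension one acts properly on a tree.

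\section{Introduction}

The action of a finitely generated group on its ends is one of the oldest examples of a convergence action. The underlying argument goes back to H.~Freudenthal \cite{Fr}, long before F.~W.~Gehring and G.~J.~Martin isolated the notion \cite{GM}. This paper describes what becomes of this example when no finiteness assumption is made on the group.

Let $G$ be a non-compact locally compact Hausdorff group acting by homeomorphisms on a compactum (a compact Hausdorff space) $X$. A net $(g_n)_n$ on $G$ is \emph{wandering} if it eventually leaves every compact subset. It \emph{collapses to $a$ except at $b$} if it converges to the constant $a$ uniformly on the compact subsets of $X\sm\{b\}$. The action is \emph{convergence} if it is continuous and every wandering net has a collapsing subnet (see \cite{Bo,To}). Its \emph{limit set} consists of the points to which some wandering net collapses.

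A \emph{Specker compactification} of $G$, in the sense of H.~Abels \cite{Ab}, is a compactum $X$ in which $G$ is open and dense and which has three further properties. The boundary $X\sm G$ is totally disconnected, the left translations extend to homeomorphisms of $X$, and the right action of $G$, extended by the identity on the boundary, is continuous. There is a largest one, whose boundary is the \emph{space of ends} $E(G)$. We call $X$ \emph{convergence} if the left action of $G$ on $X$ is.

\medskip

Using the attractor sum of V.~Gerasimov \cite{Ge}, C.~Toromanoff showed that a convergence action with an infinite totally disconnected limit set gives a convergence Specker compactification \cite[Theorem A and \S4]{To}. In the other direction he proved that \emph{if $G$ is compactly generated then all its Specker compactifications are convergence} \cite[Theorem D]{To}. He also observed that, by an example of V.~Gerasimov and L.~Potyagailo \cite{GP}, this fails for the free group of countable rank.

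Our first result gives the exact range of validity of Toromanoff's theorem. By a \emph{$G$-tree} we always mean a tree on which $G$ acts without inversion and \emph{with compact open edge stabilizers}. It is \emph{cofinite} if it has finitely many orbits of edges.

\begin{thmA}[Theorem \ref{main}]
For a non-compact locally compact group $G$ the following are equivalent.
\begin{enumerate}
\item Every Specker compactification $X$ of $G$ is convergence, with limit set $X\sm G$.
\item Every wandering net on $G$ has a subnet which collapses on $E(G)$.
\item $G$ is tame (Definitions \ref{dtame}).
\item Every $G$-tree has a cofinite invariant subtree.
\end{enumerate}
\end{thmA}

Tameness is a finiteness condition on almost invariant sets. For discrete groups it is the property called \emph{tamely-ended} by Y.~Cornulier \cite{Co}.

\begin{corB}[Corollary \ref{metr}]
If $G$ is $\sigma$-compact, the conditions of Theorem A hold if and only if $E(G)$ is metrizable.
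\end{corB}

For countable discrete groups the equivalence of tameness and metrizability is due to Cornulier \cite{Co}; see \cite{MRD} for related criteria in coarse geometry. He asked whether these groups can be characterized by their actions on trees, and whether, in the torsion-free case, they are the free products of finitely many freely indecomposable groups \cite[\S1.3]{Co}. Condition 4 answers the first question. The answer to the second is negative (Proposition \ref{kurosh}).

\medskip

A group which is not tame may still have many convergence Specker compactifications, and we can describe all of them. The groups without a compact open subgroup are tame and have at most two ends (Lemma \ref{conn}), so we leave them aside. The half-trees of a $G$-tree $T$ define a Specker compactification $X_T$ (see section \ref{s2}).

\begin{thmC}[Theorem \ref{classif}]
Assume that $G$ has a compact open subgroup. A Specker compactification of $G$ is convergence if and only if it is a directed inverse limit of compactifications $X_T$ of cofinite $G$-trees.
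\end{thmC}

The trees in Theorems A and C come from the next result. Two sets are \emph{almost equal} if their symmetric difference is finite.

\begin{thmD}[Theorem \ref{ast}]
Let a locally compact group $G$ act on a set $\Om$ with compact open stabilizers. Let $V$ be a $G$-invariant almost equality class of subsets of $\Om$ whose elements have open stabilizers. Then $V$ is an equivariant retract of the vertex set of a $G$-tree.
\end{thmD}

For discrete groups this follows from the almost stability theorem of W.~Dicks and M.~J.~Dunwoody \cite[Chapter III]{DD} (see also \cite{Di}), which gives a tree with vertex set exactly $V$. We neither prove nor need that refinement. A version relative to a subgroup is considered in \cite{Du2}, in connection with Kropholler's conjecture for groups finitely generated over the subgroup. Our proof does not use these results.

Stallings' theorem on groups with more than one end \cite{St} was extended to compactly generated groups in \cite{Ab} and to all discrete groups in \cite{DD}. The common generalization is recorded as conjectural in \cite[\S1.5]{Co}. It is the first point below, and the second is the converse of \cite[Corollary C]{To}. Here $G^\circ$ is the identity component, and $G$ is \emph{regionally elliptic} if each compact subset lies in a compact open subgroup.

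\begin{corE}[Theorem \ref{split} and Corollary \ref{exist}]
Let $G$ be a non-compact locally compact group.
\begin{itemize}
\item If $G$ has more than one end, then $G/G^\circ$ is compact, or $G$ is the union of an increasing sequence of compact open subgroups, or $G$ is a nontrivial amalgam or an HNN extension over a compact open subgroup.
\item $G$ has a convergence action whose limit set has more than two components if and only if it has infinitely many ends and is not regionally elliptic.
\end{itemize}
\end{corE}

Our last application concerns the rational discrete cohomological dimension $\mathrm{cd}_\Q$ of I.~Castellano and T.~Weigel \cite{CW}.

\begin{corF}[Theorem \ref{cd}]
A totally disconnected locally compact group $G$ satisfies $\mathrm{cd}_\Q G\le1$ if and only if it acts on a tree with compact open vertex stabilizers.
\end{corF}

This was known for discrete groups \cite{Du1}, for compactly presented groups \cite{Ca}, and for compactly generated groups whose compact open subgroups have bounded Haar measure \cite{CMW}.

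\medskip

The proof of Theorem D builds on several earlier ideas. Measuring a cut by a lexicographically ordered sequence of integers is due to G.~M.~Bergman \cite{Be}, and Lemma \ref{nested} adapts the nestedness argument of Bergman, Bowditch and Dunwoody presented in \cite{Di}. The closed pairs of Lemma \ref{kap} are modelled on the transfinite induction of \cite[Chapter III]{DD}, and the use of Kaplansky's theorem in this subject goes back to R.~G.~Swan \cite{Sw}. Without compact generation the norms of cuts need not be well ordered. The new steps, Lemmas \ref{gen} and \ref{fin}, replace well-ordering by a compactness argument and show that the resulting infinite sums of cuts converge.

\subsubsection*{Structure of the paper}

Section \ref{s2} collects what we need about almost invariant sets and trees. Section \ref{s3} expresses the convergence property in terms of almost invariant sets. Theorem D is proved in section \ref{s4}, Theorem A and Corollary B in section \ref{s5}, Theorem C and Corollary E in section \ref{s6}, and Corollary F in section \ref{s7}.

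\section{Preliminaries}\label{s2}

Throughout, $G$ is a locally compact group, non-compact except possibly in sections \ref{s4} and \ref{s7}. A subset of $G$ is \gr{bounded} if its closure is compact, and \gr{cobounded} if its complement is bounded. We write $\B$ for the family of bounded subsets.

In any set, $A^c$ is the complement of $A$ and $A+B$ is the symmetric difference. A subset $A$ \gr{splits} a set $F$ if $F$ meets both $A$ and $A^c$, and it \gr{separates} $x$ and $y$ if it splits $\{x,y\}$. It is \gr{nontrivial} if $A$ and $A^c$ are non-empty. Two subsets $A$ and $B$ \gr{cross} if the four \gr{corners} $A\cap B$, $A\cap B^c$, $A^c\cap B$, $A^c\cap B^c$ are non-empty. Otherwise they are \gr{nested}.

\begin{defis}\label{dtame}
For $A,K\subs G$ let $\partial_KA=\{g\in G\mid A\text{ splits }gK\}$.
\begin{itemize}
\item The set $A$ is \gr{almost invariant} if $\partial_KA$ is bounded for every compact $K$. Equivalently, $AK\sm A$ is bounded for every compact $K$. These sets form a Boolean algebra $\U^G$, invariant under left translations.
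\item A family $(A_j)_j$ of almost invariant sets is \gr{summable} if, for every compact $K$, we have $\partial_KA_j=\vi$ for all but finitely many $j$.
\item The group $G$ is \gr{tame} if every summable family of nontrivial sets is finite.
\end{itemize}
\end{defis}

If $(A_j)_j$ is summable and no $A_j$ contains $1$, then each $g$ lies in finitely many $A_j$ (take $K=\{1,g\}$). The sum $\sum_jA_j$ modulo $2$ is then defined, and it is almost invariant.

A compactly generated group is tame, since $\partial_KA\ne\vi$ whenever $A$ is nontrivial and $K$ is a generating set containing $1$. For a discrete group, tameness means that every almost invariant function has finite image, which is the definition in \cite{Co}. Indeed the fibres of such a function form a summable family, and an infinite summable family of nontrivial sets gives the function $g\mapsto\{j\mid g\in A_j\}$, whose image is infinite.

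\medskip

We use Abels' classification in the following form (see \cite[Satz 1.6 and 1.8]{Ab} or \cite[\S5]{To}). The map
\[X\mapsto\U(X)=\{A\subs G\mid \ad A\cap\ad{A^c}\subs G\},\]
where closures are taken in $X$, is a bijection from the equivalence classes of Specker compactifications onto the left-invariant subalgebras of $\U^G$ containing $\B$. The map $A\mapsto\hat A=\ad A\sm G$ identifies $\U(X)/\B$ with the algebra of clopen subsets of $X\sm G$. For $\la\in X\sm G$, the sets $\ad A$ with $A\in\U(X)$ and $\la\in\hat A$ form a basis of neighborhoods of $\la$ in $X$. Inclusions of algebras correspond to continuous maps extending the identity of $G$, so directed unions correspond to inverse limits. The algebra $\U^G$ itself gives the boundary $E(G)$.

\begin{lem}\label{conn}
Assume that $G$ has no compact open subgroup. Then $G$ is tame, it has at most two ends, and all its Specker compactifications are convergence. If it has two ends then $G/G^\circ$ is compact.
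\end{lem}

\begin{proof}
By van Dantzig's theorem $N=G^\circ$ is not compact. If $G/N$ is compact then $G$ is compactly generated, so it is tame and \cite[Theorem D]{To} applies. The connected group $N$ then fixes $E(G)$ pointwise and carries a collapsing net, whence $|E(G)|\le2$.

Assume that $G/N$ is not compact and let $A\in\U^G$. Fix a compact neighborhood $K_0$ of $1$. The topological boundary $L$ of $A$ lies in $\partial_{K_0}A$, so it is compact. For $y\notin NL$ the connected set $Ny$ is not split by $A$. Choose $x\notin NL$; replacing $A$ by $A^c$ if necessary, $Nx\subs A^c$. For every compact $K$ containing $x$ and every $n\in N\sm\partial_KA$ we then have $nK\subs A^c$. Taking $K=\{x,y\}$ gives $Ny\subs A^c$ for all $y\notin NL$, so $A\subs NL$. Taking $K=L\cup\{x\}$ now gives $A\subs(\partial_KA)L$, and $A$ is bounded.

Hence the only Specker compactification is the one-point compactification, which is convergence. A nontrivial bounded or cobounded set $A$ is not a union of cosets of $N$, so its topological boundary is non-empty and $\partial_{K_0}A\neq\vi$. Thus $G$ is tame.
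\end{proof}

If $U$ is a compact open subgroup, an almost invariant set $A$ differs from $AU$ by a bounded set. The next lemma provides invariance on the left as well.

\begin{lem}\label{pieces}
Let $U$ be a compact open subgroup and let $A=AU$ be almost invariant. There is a summable partition $(A_j)_j$ of $G$ such that $A$ is a union of parts and $A_j=U_jA_jU$ for some open subgroups $U_j$ of $U$.
\end{lem}

\begin{proof}
Let $f(g)=\{u\in U\mid ug\in A\}$, a clopen subset of $U$, and consider the fibres of $f$. We have $A=\{g\mid 1\in f(g)\}$, and for $u\in U$ we have $f(gu)=f(g)$ and $f(ug)=f(g)u^{-1}$. A clopen subset of a compact group has an open stabilizer under translations, which gives the subgroups $U_j$. For $K$ compact, $f$ is constant on $gK$ unless $g\in U\partial_KA$, and $f$ takes finitely many values on the bounded set $U(\partial_KA)K$. So the fibres are almost invariant and form a summable family.
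\end{proof}

Let $T$ be a $G$-tree with a base vertex $o$. Note that its vertex stabilizers are open. An oriented edge $e$ defines the \gr{half-space} $A_e=\{g\in G\mid e\text{ points towards }go\}$. For $K$ compact, $Ko$ spans a finite subtree $S_K$, and
\begin{equation}\label{half}
\partial_KA_e=\{g\in G\mid e\text{ is an edge of }gS_K\}.
\end{equation}
So half-spaces are almost invariant. A change of base vertex alters each of them by a bounded set. We write $\U_T$ for the algebra generated by $\B$ and the half-spaces, and $X_T$ for the corresponding Specker compactification.

\medskip

We finally recall a construction of M.~Sageev \cite{Sa}, due to Dunwoody \cite{Du1} in the nested case. Let $\Hs$ be a family of nontrivial subsets of a non-empty set $Y$, closed under complement, such that any two points are separated by finitely many members. The subfamilies $w_y=\{A\in\Hs\mid y\in A\}$, for $y\in Y$, lie in one almost equality class. The vertices of the \gr{dual graph} $W$ are the subfamilies $w$ in this class which contain exactly one member of each pair $\{A,A^c\}$ and do not contain two disjoint sets. Two vertices are joined by an edge \gr{of type} $\{A,A^c\}$ if $w+w'=\{A,A^c\}$.

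\begin{lem}\label{dual}
Any two vertices $w,w'$ of $W$ are joined by a path which uses each type contained in $w+w'$ once, and no other type. If $A$ crosses only $k$ pairs $\{B,B^c\}$, there are at most $2^k$ edges of type $\{A,A^c\}$. If the members of $\Hs$ are pairwise nested, $W$ is a tree with one edge of each type.
\end{lem}

\begin{proof}
Choose $A\in w\sm w'$ minimal for inclusion. A set $B\in w$ with $B\subsetneq A$ would belong to $w'$ and be disjoint from $A^c\in w'$, so there is none. Hence $w+\{A,A^c\}$ is a vertex, and the first assertion follows by induction on $|w+w'|$. In particular every type occurs.

A set belonging to both ends of an edge of type $\{A,A^c\}$ meets $A$ and $A^c$. If $B$ is nested with $A$, at most one of $B$ and $B^c$ does so. This gives the second assertion. The third follows because a closed path uses each type an even number of times.
\end{proof}

\section{A criterion for convergence}\label{s3}

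In this section we read the convergence property on the algebra $\U(X)$, and we check it for the compactifications $X_T$. For $A,B\subs G$ put
\[D(A,B)=BA^{-1}\sm(B\cup A^{-1})=\{g\in G\mid g\notin B,\ g^{-1}\notin A,\ gA\cap B\ne\vi\}.\]

\begin{prp}\label{crit}
A Specker compactification $X$ is convergence if and only if the following two conditions hold.
\begin{itemize}
\item[(C1)] For all $A\in\U(X)$ there is a neighborhood $O$ of $1$ such that $OA\sm A$ is bounded.
\item[(C2)] For all $A,B\in\U(X)$ the set $D(A,B)$ is bounded.
\end{itemize}
In this case the limit set is $X\sm G$.
\end{prp}

\begin{proof}
We first show that (C1) is equivalent to the continuity of the action. Suppose the action is continuous, let $A\in\U(X)$, and let $N\subs G$ be a bounded open set containing the compact set $\ad A\cap\ad{A^c}$. The compact set $\ad A\sm N$ misses $\ad{A^c}$, hence so does $O(\ad A\sm N)$ for some compact neighborhood $O$ of $1$. Then $OA\sm A\subs ON$.

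Conversely assume (C1). It suffices to check continuity at $(1,\la)$ for $\la\in X\sm G$. Let $\la\in\hat A$ and let $O$ be a bounded neighborhood as in (C1). The set $A'=A\sm O^{-1}(OA\sm A)$ differs from $A$ by a bounded set, so $\ad{A'}$ is a neighborhood of $\la$, and $O\ad{A'}\subs\ad A$.

\medskip

Every wandering net has a subnet $(g_n)_n$ such that $g_n\to\la$ and $g_n^{-1}\to\mu$, with $\la,\mu\in X\sm G$. Assume (C2); we show that this subnet collapses to $\la$ except at $\mu$. Let $K\subs X\sm\{\mu\}$ be compact and let $N$ be a neighborhood of $\la$. Choose $A,B\in\U(X)$ with $\mu\notin\ad A$, $K\subs\ad A$, $\la\notin\ad B$ and $\ad{B^c}\subs N$. For $n$ large we have $g_n\notin B\cup D(A,B)$ and $g_n^{-1}\notin A$. Hence $g_nA\subs B^c$ and $g_nK\subs N$.

Conversely, suppose that a net with $g_n\to\la$ and $g_n^{-1}\to\mu$ as above collapses to $a$ except at $b$. As $g_nx\to\la$ for all $x\in G$, we have $a=\la$. The inverse net collapses to $b$ except at $a$, so $b=\mu$. If the net lies in $D(A,B)$ then $\la\notin\ad B$ and $\mu\notin\ad A$, so $g_n\ad A\cap\ad B=\vi$ for $n$ large, which is absurd. Therefore the convergence property implies (C2). The last two paragraphs also identify the limit set, since $G$ is dense in $X$.
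\end{proof}

Both conditions pass to subalgebras and to directed unions. Note also that if $gA$ crosses $B$, then $g\in D(A',B')$ for some $A'\in\{A,A^c\}$ and $B'\in\{B,B^c\}$. Thus (C2) implies that
\begin{equation}\label{cross}
\{g\in G\mid gA\text{ crosses }B\}\text{ is bounded for all }A,B\in\U(X).
\end{equation}

\begin{prp}\label{XT}
For every $G$-tree $T$ the compactification $X_T$ is convergence.
\end{prp}

\begin{proof}
Conditions (C1) and (C2) are unaffected by bounded changes of $A$ and $B$. For (C2) this is because $BL^{-1}\sm B$ and $LA^{-1}\sm A^{-1}$ are bounded when $L$ is. We may thus assume that $A$ and $B$ are Boolean combinations of half-spaces defined by the edges of a finite subtree $S$ containing $o$. Then $A$ has an open stabilizer, whence (C1).

For $g$ outside a bounded set, $S$ and $gS$ have no common edge. Suppose that such a $g$ lies in $D(A,B)$ and let $x\in gA\cap B$. As $B$ separates $x$ and $g$, the segment $[xo,go]$ contains an edge $e$ of $S$. As $gA$ separates $x$ and $1$, the segment $[xo,o]$ contains an edge $e'$ of $gS$. Since $gS$ is connected and avoids $e$, the edge $e$ separates $xo$ from $e'$. Symmetrically $e'$ separates $xo$ from $e$, which is impossible in a tree.
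\end{proof}

\section{Almost stability}\label{s4}

This section proves Theorem D. We fix a $G$-set $\Om$ with compact open stabilizers, a $G$-invariant almost equality class $V$ of subsets of $\Om$ with open stabilizers, and a point $v_0\in V$.

\begin{thm}\label{ast}
There are a $G$-tree $T$, whose vertex set contains $V$ as a $G$-subset, and an equivariant map $\psi$ from the vertex set of $T$ to $V$ which is the identity on $V$.
\end{thm}

We first choose a well-ordering of the orbits of pairs in $V$. It defines a norm on the cuts of $V$, and $T$ will be dual to a family of cuts of small norm.

Let $M(V)$ be the submodule of the permutation module $\F_2[V]$ spanned by the differences $[v]-[w]$. Modules are taken over the abstract group ring $\F_2G$.

\begin{lem}\label{kap}
The module $M(V)$ is a direct sum of countably generated modules.
\end{lem}

\begin{proof}
We may assume $\Om\neq\vi$, so that some compact open subgroup $U$ fixes $v_0$. We argue by induction on $\kappa=\max(\aleph_0,|G/U|,|\Om|)$. If $\kappa=\aleph_0$ then $V$ is countable and we are done. Let $\kappa>\aleph_0$.

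Call a pair $(H,D)$ \emph{closed} if $H$ is a subgroup containing $U$, if $D\subs\Om$ is $H$-invariant, and if
\[hv_0+v_0\subs D\ \text{ for } h\in H,\qquad gD\cap D=\vi\ \text{ for } g\notin H.\]
For such a pair, $V_D=\{v\in V\mid v+v_0\subs D\}$ is isomorphic, as an $H$-set, to an almost equality class of subsets of $D$. The map $r(v)=(v\cap D)\cup(v_0\sm D)$ is an $H$-equivariant retraction $V\to V_D$. We have $r(g^{-1}v)=r(g^{-1}w)$ unless $gD$ meets the finite set $v+w$, and the sets $gD$, for $gH\in G/H$, are disjoint. So the formula
\[\rho(m)=\sum_{gH\in G/H}g\otimes r(g^{-1}m)\]
defines a homomorphism $\rho:M(V)\to\F_2G\otimes_{\F_2H}M(V_D)$, with $\rho(m)=1\otimes m$ for $m\in M(V_D)$. It is a left inverse of the natural map in the other direction. Hence the submodule generated by $M(V_D)$ is a direct summand of $M(V)$, isomorphic to $\F_2G\otimes_{\F_2H}M(V_D)$.

Intersections and increasing unions of closed pairs are closed. Moreover $\nu$ cosets of $U$ and points of $\Om$ generate a closed pair with $|H/U|,|D|\le\max(\nu,\aleph_0)$. Indeed the product of two cosets, the inverse of a coset, and the set of elements sending one given point to another are compact, so each meets finitely many cosets; and for $h\in G$, $x\in\Om$ the sets $hUx$ and $hv_0+v_0$ are finite and depend on $h$ only through $hU$.

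Enumerate $G/U\sqcup\Om$ in order type $\kappa$, and for $\alpha<\kappa$ take the closed pair generated by the first $\alpha$ items. We obtain a continuous increasing chain $(M_\alpha)_{\alpha<\kappa}$ of direct summands with union $M(V)$. By induction each $M_\alpha$ is a direct sum of countably generated modules. This property passes to direct summands by Kaplansky's theorem \cite[Theorem 1]{Ka}. Writing $M_{\alpha+1}=M_\alpha\oplus N_\alpha$, we have $M(V)=M_0\oplus\bigoplus_\alpha N_\alpha$, and the lemma follows.
\end{proof}

Let $P$ be the set of $G$-orbits of ordered pairs of distinct points of $V$. For $I\subs P$ let $M_I$ be the span of the $[v]-[w]$ with $(v,w)\in p\in I$.

\begin{lem}\label{order}
The set $P$ has a well-ordering such that $M_I$ is a direct summand of $M(V)$ for every initial segment $I$ without a largest element.
\end{lem}

\begin{proof}
Write $M(V)=\bigoplus_jN_j$ with each $N_j$ countably generated, and call $I$ \emph{good} if $M_I$ is the sum of some of the $N_j$. Unions of good sets are good. Each $M_{\{p\}}$ lies in the sum of finitely many $N_j$, and each $N_j$ lies in $M_I$ for some countable $I$. Alternating these two remarks countably many times, we see that every $p$ belongs to a countable good set.

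Cover $P$ by a well-ordered family $(I_\alpha)_\alpha$ of countable good sets. List the blocks $I_\alpha\sm\bigcup_{\beta<\alpha}I_\beta$ one after the other, each in order type at most $\omega$. An initial segment without a largest element consists of whole blocks. It is therefore a union of sets $I_\alpha$, and it is good.
\end{proof}

We use this order to identify $P$ with an ordinal $\theta$.

\begin{defis}
For $B\subs V$ and $p\in P$, let $\de_pB$ be the set of pairs $(v,w)\in p$ separated by $B$. Thus $\de_p(B+C)=\de_pB+\de_pC$.
\begin{itemize}
\item $B$ is \gr{small on $p$} if, for $(v,w)\in p$, the set of $g$ such that $B$ separates $gv$ and $gw$ is bounded. Equivalently, $\de_pB$ is finite, and it is empty if the pairs in $p$ have non-compact stabilizers.
\item $B$ is a \gr{cut} if it is small on every $p$. The cuts form a $G$-invariant Boolean algebra.
\item The \gr{norm} of a cut is $\|B\|=(|\de_pB|)_{p\in P}$, an element of the lexicographically ordered group $\mathbb Z^P$. The \gr{level} of a nontrivial cut is the least $p$ with $\de_pB\neq\vi$.
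\item A nontrivial cut $B$ of level $p$ is \gr{thin} if $\de_pB$ is not a finite sum of sets $\de_pC$ in which each $C$ is a cut with $\|C\|<\|B\|$.
\end{itemize}
\end{defis}

Norm, level and thinness are preserved by $G$ and by taking complements. Our choice of order makes it possible to extend partially defined cuts.

\begin{lem}\label{ext}
Let $\la\le\theta$ be zero or a limit ordinal. To every $B\subs V$ which is small on all $p<\la$ one can associate a cut $B^\la$ in such a way that:
\begin{enumerate}
\item $\de_pB^\la=\de_pB$ for all $p<\la$;
\item for each $r\in P$ there is a finite set $F_\la(r)\subs[0,\la)$, independent of $B$, such that $\de_rB^\la=\vi$ whenever $\de_pB=\vi$ for all $p\in F_\la(r)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix an equivariant projection $\pi:M(V)\to M_{[0,\la)}$. Let $\beta:M(V)\to\F_2$ be the linear form induced by the indicator function of $B$, and put $B^\la=\{v\mid\beta\pi([v]-[v_0])=1\}$. Let $(v,w)\in r$, and write $\pi([v]-[w])$ as a finite sum $\sum_i([v_i]-[w_i])$ with $(v_i,w_i)\in p_i<\la$. Then $B^\la$ separates $gv$ and $gw$ if and only if $B$ separates $gv_i$ and $gw_i$ for an odd number of $i$. So $B^\la$ is a cut, and the second point holds with $F_\la(r)$ the set of the $p_i$. The first holds because $\pi$ is the identity on $M_{[0,\la)}$.
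\end{proof}

\begin{lem}\label{nested}
Any two thin cuts are nested. A thin cut has a compact open stabilizer, and only finitely many of its translates separate two given points.
\end{lem}

\begin{proof}
Suppose that thin cuts $B$ and $C$ cross. Taking complements, we may assume that $B\cap C$ has the least norm among the four corners. For every $p$, the integer
\[|\de_pB|+|\de_pC|-|\de_p(B\sm C)|-|\de_p(C\sm B)|\]
is twice the number of pairs in $p$ with one point in $B\cap C$ and the other in $B^c\cap C^c$. It is non-negative, and positive for some $p$. Hence $\|B\sm C\|+\|C\sm B\|<\|B\|+\|C\|$, and by symmetry we may assume $\|B\sm C\|<\|B\|$. Then $B=(B\cap C)+(B\sm C)$ is a sum of two cuts of smaller norm, a contradiction.

Let $B$ be thin, $v\in B$ and $w\notin B$. The stabilizer $L$ of $(v,w)$ is compact and open. For $u\in L$ the nested sets $B$ and $uB$ both contain $v$ and omit $w$, so one contains the other. Each $L$-orbit in $V$ is finite and meets them in the same number of points, so $uB=B$. Thus the stabilizer of $B$ is open. Finally, since $B$ is a cut, the set of $g$ such that $gB$ separates two given points is bounded. This gives the remaining assertions.
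\end{proof}

The next lemma shows that there are enough thin cuts.

\begin{lem}\label{gen}
Let $p\in P$ and let $B$ be a cut with $\de_qB=\vi$ for all $q<p$. Then $\de_pB$ is a finite sum of sets $\de_pC$ with $C$ thin of level $p$.
\end{lem}

\begin{proof}
Let $Z$ be the group of all such sums, and let $\K$ be the set of cuts $B$ such that $\de_qB=\vi$ for $q<p$ and $\de_pB\notin Z$. Both are $G$-invariant. Suppose $\K\neq\vi$. It is enough to find an element $B$ of least norm in $\K$. Indeed every cut $C$ of smaller norm then has $\de_qC=\vi$ for $q<p$ and is not in $\K$, so $\de_pC\in Z$. Hence $B$ is thin of level $p$, which contradicts $\de_pB\notin Z$.

For $\alpha\le\theta$ we define recursively
\[\K_\alpha=\{B\in\K\mid|\de_qB|=m_q\text{ for all }q<\alpha\},\qquad\text{where } m_q=\min\{|\de_qB|\mid B\in\K_q\}.\]
We must show that each $\K_\alpha$ is non-empty; any element of $\K_\theta$ then has least norm. This is clear for $\alpha\le p$ and for successors.

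Let $\la>p$ be a limit ordinal and fix $(v,w)\in p$. For $p<\alpha<\la$ choose $B_\alpha\in\K_\alpha$. As $\de_pB_\alpha\neq\vi$, we can translate $B_\alpha$ so that it separates $v$ and $w$. Let $B_\infty$ be a cluster point of the net $(B_\alpha)_\alpha$ in the compact space $\{0,1\}^V$. It separates $v$ and $w$. For $q<\la$ the condition $|\de_qB|\le m_q$ is closed, so $B_\infty$ satisfies it. Since $m_q=0$ when the pairs in $q$ have non-compact stabilizers, $B_\infty$ is small on all $q<\la$. Lemma \ref{ext} gives a cut $B$ with $\de_qB=\de_qB_\infty$ for all $q<\la$.

The set $\de_pB$ is finite and non-empty, so it is contained in $\de_pB_\alpha$ for some $\alpha$, and then $|\de_p(B+B_\alpha)|<m_p$. By the definition of $m_p$ this forces $\de_p(B+B_\alpha)\in Z$. As $\de_pB_\alpha\notin Z$ we get $\de_pB\notin Z$, so $B\in\K$. The inequalities $|\de_qB|\le m_q$ for $q<\la$ are now equalities, by induction on $q$. Thus $B\in\K_\la$.
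\end{proof}

\begin{lem}\label{fin}
For every $r\in P$, the set $Q(r)$ of levels of thin cuts $B$ with $\de_rB\ne\vi$ is finite.
\end{lem}

\begin{proof}
We use induction on $r$. Write $r=\la+k$ with $\la$ zero or a limit and $k$ finite, and let $F=\bigcup_{\la\le s\le r}F_\la(s)$. Let $B$ be thin of level $p<\la$, with $\de_rB\neq\vi$. Suppose that $\de_qB=\vi$ for all $q\in F$. Then $\de_sB^\la=\de_sB$ for $s<\la$ and $\de_sB^\la=\vi$ for $\la\le s\le r$. So $\|B^\la\|<\|B\|$ and $\de_pB^\la=\de_pB$, contrary to thinness. Consequently $Q(r)\subs[\la,r]\cup\bigcup_{q\in F}Q(q)$, which is finite.
\end{proof}

Consider a family of thin cuts not containing $v_0$, with finitely many members of each level. By Lemma \ref{fin}, for each $r$ only finitely many members $B$ have $\de_rB\neq\vi$. In particular each point of $V$ lies in finitely many of them. The sum of the family is therefore defined, it is a cut, and $\de_r$ of the sum is the sum of the $\de_rB$.

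\begin{proof}[Proof of Theorem \ref{ast}]
Let $(x_j)_j$ be representatives of the orbits in $\Om$ and let $A_j=\{v\in V\mid x_j\in v\}$. This set separates $gv$ and $gw$ if and only if $g^{-1}x_j\in v+w$. So it is a cut, and for each $p$ we have $\de_pA_j=\vi$ for all but finitely many $j$.

We construct, by recursion on $p$, finite sets $\Sigma_{j,p}$ of thin cuts of level $p$ not containing $v_0$, such that
\begin{equation}\label{expand}
\de_pA_j=\sum_{q\le p}\ \sum_{B\in\Sigma_{j,q}}\de_pB.
\end{equation}
If this has been done below $p$, the cut $R=A_j+\sum_{q<p}\sum_{B\in\Sigma_{j,q}}B$ satisfies $\de_qR=\vi$ for all $q<p$. Lemma \ref{gen} applied to $R$ provides $\Sigma_{j,p}$, which we take to be empty if $\de_pR=\vi$.

With this convention, $\Sigma_{j,p}\neq\vi$ implies that $\de_pA_j\ne\vi$ or that $\Sigma_{j,q}\neq\vi$ for some $q<p$ in $Q(p)$. By induction, for each $p$ only finitely many of the sets $\Sigma_{j,p}$ are non-empty.

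\medskip

Let $\Hs$ consist of all translates of members of the sets $\Sigma_{j,p}$, together with their complements. It has finitely many orbits of each level. By Lemmas \ref{nested} and \ref{fin} its members are pairwise nested, they have compact open stabilizers, and only finitely many of them separate two given points. The dual graph is thus a tree (Lemma \ref{dual}). Its barycentric subdivision is a $G$-tree $T$, in which each half of an edge keeps the type of that edge. The map $\phi(v)=\{C\in\Hs\mid v\in C\}$ from $V$ to the vertices of $T$ is equivariant, and the types occurring on $[\phi(v),\phi(w)]$ are those which separate $v$ and $w$.

For an edge $e$ of type $\{C,C^c\}$, with $C$ of level $p$, put
\[\Om(e)=\bigcup_j\{gx_j\mid g\in G\text{ and } gB\in\{C,C^c\}\text{ for some }B\in\Sigma_{j,p}\}.\]
Finitely many pairs $(j,B)$ are involved, and for each of them $g$ ranges over a compact set. So $\Om(e)$ is finite. Clearly $\Om(ge)=g\Om(e)$. If $gx_j\in v+w$, then $A_j$ separates $g^{-1}v$ and $g^{-1}w$, and by \eqref{expand} so does a member of some $\Sigma_{j,p}$. Hence
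\begin{equation}\label{control}
v+w\subs\bigcup_{e\subs[\phi(v),\phi(w)]}\Om(e)\qquad\text{for all }v,w\in V.
\end{equation}
In particular $\phi$ is injective, and we identify $V$ with its image.

It remains to show that the stabilizer $L$ of any vertex $t$ fixes a point of $V$, for we can then define $\psi$ orbit by orbit. Let $S$ be the union of the $\Om(e)$ over the edges of $[v_0,t]$, a finite set. For $g\in L$ we have $[v_0,gv_0]\subs[v_0,t]\cup g[v_0,t]$, so \eqref{control} gives $v_0+gv_0\subs S\cup gS$. It follows that $g(v_0\sm S)\subs v_0\cup S$. The $L$-invariant set $\bigcup_{g\in L}g(v_0\sm S)$ therefore lies between $v_0\sm S$ and $v_0\cup S$, and so it belongs to $V$.
\end{proof}

We record a consequence for almost invariant sets.

\begin{cor}\label{tree}
Let $(A_j)_j$ be a summable family of subsets of $G$ such that $A_j=U_jA_jU$, where $U$ and the $U_j$ are compact open subgroups. There is a $G$-tree $T$ with the following properties.
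\begin{enumerate}
\item If $T$ has a cofinite invariant subtree, only finitely many $A_j$ are nontrivial.
\item If $G$ fixes a vertex of $T$, every $A_j$ is bounded or cobounded.
\end{enumerate}
\end{cor}

\begin{proof}
Take $\Om=\bigsqcup_jG/U_j$ and $v_0=\bigsqcup_j\{hU_j\mid h^{-1}\in A_j\}$. For $g\in G$ the set
\[gv_0+v_0=\bigsqcup_j\{hU_j\mid h^{-1}\in\partial_{\{1,g\}}A_j\}\]
is finite, and it is empty for $g\in U$. So Theorem \ref{ast} applies to the class $V$ of $v_0$ and gives $T$ and $\psi$.

A cofinite invariant subtree can be enlarged to one containing $v_0$. The finite sets $\psi(s)+\psi(t)$, for the edges $\{s,t\}$ of this subtree, lie in finitely many orbits of $\Om$ and cover all the sets $gv_0+v_0$. If $A_j$ is nontrivial, some $gv_0+v_0$ meets $G/U_j$. This proves the first point. If $G$ fixes $t$, then $v_0$ is almost equal to $\psi(t)$, which is a union of orbits. This proves the second.
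\end{proof}

\section{Case of a tame group}\label{s5}

We now prove Theorem A and Corollary B, and we close the section with an example.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item Every Specker compactification $X$ of $G$ is convergence, with limit set $X\sm G$.
\item Every wandering net on $G$ has a subnet which collapses on $E(G)$.
\item $G$ is tame.
\item Every $G$-tree has a cofinite invariant subtree.
\end{enumerate}
\end{thm}

\begin{proof}
If $G$ has no compact open subgroup, every $G$-tree is a point, and all four conditions hold by Lemma \ref{conn} and Proposition \ref{crit}. So let $U$ be a compact open subgroup. The implication $1\Rightarrow2$ follows by restriction to the boundary.

\medskip

$2\Rightarrow3$. Suppose that $(C_n)_{n\in\mathbb N}$ is a summable sequence of nontrivial sets. We may assume that none contains $1$. Let $S\subs G$ be countable and unbounded. We construct $A,B\in\U^G$ such that, for every $g\in S$, the four corners of $gA$ and $B$ are unbounded.

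Let $(g_k,\sigma_k,\tau_k)_{k\in\mathbb N}$ run through $S\times\F_2\times\F_2$, taking each value infinitely often. We choose inductively a subsequence $(D_k)_k$ of $(C_n)_n$ and points $a_k\in D_k$ such that
\[\partial_{F_k}D_k=\vi,\qquad\text{where }F_k=U\cup\{g_k\}\cup\{a_i,\,g_ia_i\mid i<k\}.\]
No left translate of $D_k$ splits $F_k$. As $1\notin D_k$ and $g_k\notin g_kD_k$, both $D_k$ and $g_kD_k$ are disjoint from $F_k$. Also $D_kU=D_k$, so the $a_k$ lie in distinct cosets of $U$. For any $\eps_k,\eta_k\in\F_2$ the sums
\[A=\sum_k\eps_kD_k,\qquad B=\sum_k\eta_k\,g_kD_k\]
are almost invariant. The point $a_k$ lies in $D_k$ and in no $D_l$ with $l>k$. Likewise $g_ka_k$ lies in $g_kD_k$ and in no $g_lD_l$ with $l>k$. We can therefore choose the coefficients successively so that $\mathbf 1_A(a_k)=\sigma_k$ and $\mathbf 1_B(g_ka_k)=\tau_k$ for all $k$. For $g\in S$, each corner of $A$ and $g^{-1}B$ then contains infinitely many $a_k$, as required.

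Thus $g\hat A$ crosses $\hat B$ in $E(G)$ for all $g\in S$. By condition 2 some net $(h_n)_n$ on $S$ collapses on $E(G)$, say to $a$ except at $b$. Taking complements we may assume $b\notin\hat A$ and $a\notin\hat B$. Then $h_n\hat A\cap\hat B=\vi$ for $n$ large, a contradiction.

\medskip

$3\Rightarrow1$. It suffices to check (C1) and (C2) for $\U^G$. If $A=AU$, the partition of Lemma \ref{pieces} is finite by tameness, so $A$ has an open stabilizer. This gives (C1).

For (C2) we adapt the classical corner argument for ends of groups. Suppose that $D(A,B)$ is unbounded, and choose in it a sequence $(g_n)_n$ of elements of distinct cosets of $U$. The set $C_n=g_nA\cap B$ is non-empty and omits $g_n$. Let $K$ be compact, and let $L$ be a compact set containing $1$, $(\partial_KA)K$ and $(\partial_KB)K$. For $n$ large we have $g_n\notin\partial_LB$ and $g_n^{-1}\notin\partial_LA$, hence
\[g_nL\cap B=\vi\quad\text{and}\quad L\cap g_nA=\vi.\]
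If $C_n$ splits a set $xK$, then so does $g_nA$ or $B$. So $xK$ is contained in $g_nL$ or in $L$, and for $n$ large both are disjoint from $C_n$. Hence $\partial_KC_n=\vi$ for $n$ large. The sequence $(C_n)_n$ is summable, contrary to tameness.

\medskip

$3\Rightarrow4$. Let $o$ be a vertex of a $G$-tree and consider the invariant subtree spanned by $Go$. Choose and orient one edge in each orbit of edges of this subtree. The corresponding half-spaces are nontrivial, and by \eqref{half} they form a summable family. So the subtree is cofinite.

\medskip

$4\Rightarrow3$. Let $(A_j)_j$ be a summable family of nontrivial sets. After discarding finitely many we have $A_jU=A_j$ for all $j$. Choose $y_j\notin A_j$ and put $U_j=U\cap y_jUy_j^{-1}$. Then $U_jy_j\subs y_jU\subs A_j^c$, so $U_jA_j$ is nontrivial. Since $\partial_K(U_jA_j)\subs U_j\partial_KA_j$, the family $(U_jA_j)_j$ is summable. It is finite by Corollary \ref{tree}.
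\end{proof}

\begin{cor}\label{metr}
If $G$ is $\sigma$-compact, it is tame if and only if $E(G)$ is metrizable.
\end{cor}

\begin{proof}
By Lemma \ref{conn} we may assume that $G$ has a compact open subgroup $U$. The space $E(G)$ is metrizable if and only if $\U^G/\B$ is countable. As $G/U$ is countable, this means that there are countably many almost invariant sets $A$ with $A=AU$.

If $G$ is not tame, the sums $\sum_k\eps_kD_k$ of the previous proof give uncountably many such sets. Suppose that $G$ is tame. There is a compact set $K\ni1$ such that $\partial_KA\neq\vi$ for all nontrivial $A\in\U^G$, for otherwise an increasing cofinal sequence of compact sets would produce a summable sequence of nontrivial sets. Hence an almost invariant set $A=AU$ is determined, up to complement, by the set of pairs $(gU,gkU)$ with $k\in K$ that it separates. This is a finite subset of the countable set $(G/U)^2$.
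\end{proof}

The hypothesis of $\sigma$-compactness is needed, as there are uncountable tame discrete groups with a non-metrizable space of ends \cite[\S1.2]{Co}. Note also that the proof of \cite[Corollary E]{To} uses compact generation only through \cite[Theorem D]{To}. So for every tame group, two minimal convergence actions on totally disconnected compacta with more than two points have a minimal pullback.

\medskip

Tameness does not bound the number of successive splittings, even for torsion-free groups. Kurosh's group
\[\Gamma=\langle a_0,a_1,b_1,a_2,b_2,\dots\mid a_{n-1}=[a_n,b_n],\ n\ge1\rangle\]
is isomorphic to $\Gamma*\mathbb Z$ and is not a free product of freely indecomposable groups (see \cite[\S1.3]{Co}).

\begin{prp}\label{kurosh}
The group $\Gamma$ is tame. Its space of ends is metrizable and all its Specker compactifications are convergence.
\end{prp}

\begin{proof}
The group $\Gamma$ is the increasing union of the free groups with bases $b_1,\dots,b_n,a_n$. It is torsion-free, so a $\Gamma$-tree has trivial edge stabilizers. Take a vertex $o$ of such a tree and collapse the orbits of the edges of $[o,a_0o]$. In the new tree $a_0$ fixes a vertex $t$. If $a_{n-1}$ fixes $t$, the stabilizer of $t$ in the free group $\langle a_n,b_n\rangle$ is a free factor containing $[a_n,b_n]$. A proper free factor embeds in the abelianization, so $a_n$ and $b_n$ fix $t$. By induction $\Gamma$ fixes $t$, and the preimage of $t$ is a cofinite invariant subtree. Theorem \ref{main} and Corollary \ref{metr} apply.
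\end{proof}

\section{Case of an arbitrary group}\label{s6}

In this section we classify the convergence Specker compactifications of $G$. We then prove the splitting theorem, which tells us when there is one with more than two boundary points.

\begin{thm}\label{classif}
Assume that $G$ has a compact open subgroup $U$. A Specker compactification $X$ is convergence if and only if $\U(X)$ is a directed union of algebras $\U_T$ of cofinite $G$-trees.
\end{thm}

\begin{proof}
The condition is sufficient by Propositions \ref{crit} and \ref{XT}. Assume that $X$ is convergence.

Let $A=AU\in\U(X)$ and let $O$ be as in (C1). The normal subgroup $G^\circ$ lies in $U$, so $G^\circ A=A$. By van Dantzig's theorem $OG^\circ$ contains a compact open subgroup $U'$, and $U'A$ differs from $A$ by a bounded set. Thus $\U(X)$ is generated by $\B$ and by nontrivial sets $A=AU$ with open left stabilizer. Let $\Hs\subs\U(X)$ be a union of finitely many orbits of such sets, closed under complement. It suffices to show that the algebra generated by $\B$ and $\Hs$ is $\U_T$ for a cofinite $G$-tree $T$.

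For $A\in\Hs$, the set of $g$ such that $gA$ separates two given points is bounded. So the stabilizers in $\Hs$ are compact, and two points of $G$ are separated by finitely many members of $\Hs$. By \eqref{cross} each member crosses only finitely many others. By Lemma \ref{dual} the dual graph $W$ is connected and has finitely many edges of each type, hence finitely many orbits of edges.

Apply Theorem \ref{ast} with $\Om=\Hs$ and $V$ the class of $o=w_1$. This is legitimate, since $go=w_g$ and $U$ fixes $o$. The vertices of $W$ belong to $V$. Let $T$ be the subtree that they span. It is cofinite, because each of its edges lies on a segment $[w,w']$ with $w$ and $w'$ adjacent in $W$.

Let $A\in\Hs$. Only finitely many edges $\{s,t\}$ of $T$ satisfy $A\in\psi(s)+\psi(t)$, because $T$ is cofinite and $A$ has a compact stabilizer. If $A$ separates $g$ and $h$, then $A\in\psi(go)+\psi(ho)$, so one of these edges lies on $[go,ho]$. Hence $A$ is a Boolean combination of their half-spaces.

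Conversely let $e$ be an edge of $T$. Only finitely many edges $\{w,w'\}$ of $W$ satisfy $e\subs[w,w']$, because $e$ has a compact stabilizer and the edges of $W$ have open stabilizers and form finitely many orbits. If $A_e$ separates $g$ and $h$, every path from $w_g$ to $w_h$ in $W$ uses one of these edges. By Lemma \ref{dual} the type of one of them separates $g$ and $h$. Hence $A_e$ is a Boolean combination of finitely many members of $\Hs$.
\end{proof}

We will use the following standard fact \cite[Theorem I.4.12]{DD}. If a group acts on a tree without inversion and without a fixed vertex, then either some element is hyperbolic, or
\begin{equation}\label{ray}
\text{there is a ray }e_1,e_2,\dots\text{ such that each element fixes all but finitely many }e_n.
\end{equation}
In the second case the stabilizers of the $e_n$ increase and exhaust the group, and the $e_n$ lie in distinct orbits.

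\begin{thm}\label{split}
If $G$ has more than one end, one of the following holds.
\begin{enumerate}
\item $G/G^\circ$ is compact and $G$ has two ends.
\item $G$ is the union of an increasing sequence of compact open subgroups.
\item There is a $G$-tree with one orbit of edges on which some element is hyperbolic. In particular $G$ is a nontrivial amalgam or an HNN extension over a compact open subgroup.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{conn} we may assume that $G$ has a compact open subgroup $U$. Let $A=AU$ be almost invariant and neither bounded nor cobounded. Apply Corollary \ref{tree} to the partition given by Lemma \ref{pieces}. If $G$ fixed a vertex of the resulting tree, there would be finitely many parts, each bounded or cobounded, and $A$ would be bounded or cobounded. So there is no fixed vertex. If \eqref{ray} holds we are in case 2. Otherwise choose an edge on the axis of a hyperbolic element and collapse all edges outside its orbit. This gives case 3, by Bass--Serre theory.
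\end{proof}

In particular we recover the theorem of Holt \cite{Ho} and Cornulier \cite{Co} that a regionally elliptic group which is not $\sigma$-compact has one end.

\begin{cor}\label{exist}
The group $G$ has a convergence action whose limit set has more than two components if and only if $G$ has infinitely many ends and is not regionally elliptic.
\end{cor}

\begin{proof}
Assume that $G$ has infinitely many ends and is not regionally elliptic. Let $T$ be the tree of case 3 above. Every edge lies on the axis of a hyperbolic element, so $T$ has no leaf and all half-spaces are unbounded. The tree is not a line, since a group acting properly and cocompactly on a line has two ends. So some vertex has valence at least three, and $\U_T$ contains three disjoint unbounded sets. The action on $X_T$ is as required, by Proposition \ref{XT}.

Conversely, consider a convergence action whose limit set has more than two components. By \cite[Corollary C]{To}, $G$ has infinitely many ends. Collapsing the components of the limit set and taking the closure of $G$ in the attractor sum gives a convergence Specker compactification with more than two boundary points \cite[\S\S3--4]{To}. By Theorem \ref{classif} some cofinite $G$-tree has a half-space which is neither bounded nor cobounded, so it has no fixed vertex. Cofiniteness excludes \eqref{ray}. Hence some element is hyperbolic, and it lies in no compact subgroup.
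\end{proof}

\section{Groups of cohomological dimension one}\label{s7}

We end with the proof of Corollary F. Let $G$ be totally disconnected. A $\Q G$-module is \gr{discrete} if its elements have open stabilizers. The projective objects in the category of discrete modules are the direct summands of the modules $\Q[Y]$, where $Y$ is a $G$-set with compact open stabilizers. Moreover $\mathrm{cd}_\Q G\le1$ if and only if $\Q$ has a projective resolution of length at most one \cite[Proposition 3.2, Corollary 3.3 and Lemma 3.6]{CW}.

\begin{thm}\label{cd}
We have $\mathrm{cd}_\Q G\le1$ if and only if $G$ acts on a tree with compact open vertex stabilizers.
\end{thm}

\begin{proof}
The chain complex of such a tree, subdivided if necessary, is a projective resolution of $\Q$.

Conversely assume $\mathrm{cd}_\Q G\le1$ and let $U$ be a compact open subgroup. The kernel $M$ of the augmentation $\Q[G/U]\to\Q$ is projective. We regard it as a direct summand of some $\Q[Y]$ as above, whose elements are the finitely supported functions $Y\to\Q$. The cocycle $d(g)=[gU]-[U]\in M$ defines an action on $\Om=Y\times\Q$ by
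\[g(y,q)=\big(gy,\ q+d(g)(gy)\big).\]
The stabilizer of $(y,q)$ lies between $U\cap G_y$ and $G_y$, so it is compact and open. The element $g$ sends the graph of $m\in\Q[Y]$ to the graph of $gm+d(g)$. All these graphs lie in one almost equality class $V$, and $U$ fixes the graph of $0$. Theorem \ref{ast} gives a $G$-tree in which each vertex stabilizer $L$ fixes some $v\in V$.

The points $y$ above which $v$ does not have exactly one element form a finite $L$-invariant set. If it is non-empty, $L$ is compact. Otherwise $v$ is the graph of some $m\in\Q[Y]$ with $gm+d(g)=m$ for all $g\in L$. Let $m'$ be the projection of $m$ to $M$. Then $L$ fixes $m'+[U]\in\Q[G/U]$, which has augmentation $1$. So $L$ preserves a non-empty finite subset of $G/U$, and again $L$ is compact.
\end{proof}

A compactly generated closed subgroup of such a group has a cofinite invariant subtree. It is therefore the fundamental group of a finite graph of profinite groups, and it is compactly presented \cite[Theorem B]{Ca}. This answers \cite[Question D]{CMW} affirmatively.

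\begin{thebibliography}{99}

\bibitem{Ab} H.~Abels. Specker-Kompaktifizierungen von lokal kompakten topologischen Gruppen. \emph{Math. Z.} 135 (1974), 325--361.

\bibitem{Be} G.~M.~Bergman. On groups acting on locally finite graphs. \emph{Ann. of Math.} 88 (1968), 335--340.

\bibitem{Bo} B.~H.~Bowditch. Convergence groups and configuration spaces. In \emph{Geometric group theory down under}, de Gruyter, 1999, 23--54.

\bibitem{Ca} I.~Castellano. Rational discrete first degree cohomology for totally disconnected locally compact groups. \emph{Math. Proc. Cambridge Philos. Soc.} 168 (2020), 361--377.

\bibitem{CMW} I.~Castellano, B.~Marchionna and T.~Weigel. Unimodular totally disconnected locally compact groups of rational discrete cohomological dimension one. \emph{Math. Ann.} 392 (2025), 933--964. arXiv:2201.10847.

\bibitem{CW} I.~Castellano and T.~Weigel. Rational discrete cohomology for totally disconnected locally compact groups. \emph{J. Algebra} 453 (2016), 101--159.

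\bibitem{Co} Y.~Cornulier. On the space of ends of infinitely generated groups. \emph{Topology Appl.} 263 (2019), 279--298. arXiv:1901.11073.

\bibitem{Di} W.~Dicks. An improved proof of the Almost Stability Theorem. arXiv:1811.00913.

\bibitem{DD} W.~Dicks and M.~J.~Dunwoody. \emph{Groups acting on graphs}. Cambridge University Press, 1989.

\bibitem{Du1} M.~J.~Dunwoody. Accessibility and groups of cohomological dimension one. \emph{Proc. London Math. Soc.} 38 (1979), 193--215.

\bibitem{Du2} M.~J.~Dunwoody. Structure trees, networks and almost invariant sets. arXiv:1601.06965.

\bibitem{Fr} H.~Freudenthal. \"Uber die Enden diskreter R\"aume und Gruppen. \emph{Comment. Math. Helv.} 17 (1944), 1--38.

\bibitem{GM} F.~W.~Gehring and G.~J.~Martin. Discrete quasiconformal groups I. \emph{Proc. London Math. Soc.} 55 (1987), 331--358.

\bibitem{Ge} V.~Gerasimov. Floyd maps for relatively hyperbolic groups. \emph{Geom. Funct. Anal.} 22 (2012), 1361--1399.

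\bibitem{GP} V.~Gerasimov and L.~Potyagailo. Similar relatively hyperbolic actions of a group. arXiv:1305.6649.

\bibitem{Ho} D.~F.~Holt. Uncountable locally finite groups have one end. \emph{Bull. London Math. Soc.} 13 (1981), 557--560.

\bibitem{Ka} I.~Kaplansky. Projective modules. \emph{Ann. of Math.} 68 (1958), 372--377.

\bibitem{MRD} Y.~Ma, H.~Rashed and J.~Dydak. Ends of large scale groups. arXiv:2109.10280.

\bibitem{Sa} M.~Sageev. Ends of group pairs and non-positively curved cube complexes. \emph{Proc. London Math. Soc.} 71 (1995), 585--617.

\bibitem{St} J.~R.~Stallings. \emph{Group theory and three-dimensional manifolds}. Yale University Press, 1971.

\bibitem{Sw} R.~G.~Swan. Groups of cohomological dimension one. \emph{J. Algebra} 12 (1969), 585--610.

\bibitem{To} C.~Toromanoff. Convergence actions and Specker compactifications. arXiv:1604.04488.

\end{thebibliography}

\end{document}
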